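\documentclass[twoside,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ent}{\mathcal{S}}

\begin{document}

\title{Pseudogap and low-temperature entropy of Levy spin-glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For infinite-range spin-glasses with Levy couplings of index $\al$, the replica symmetric theory puts a weight of at least order $\ep$ on local fields smaller than $\ep$. We prove, without any ansatz, that for $1<\al<2$ the true weight is $O(\ep^\al)$ down to the thermal scale $\ep=T$. The entropy per spin and $1-q_{EA}$ are then $O(T^\al)$. For Cauchy couplings the entropy is $O(T/|\ln T|)$, whereas for $\al<1$ it is bounded above and below by multiples of $T$. The instantaneous fields develop a pseudogap if and only if $\al\ge1$. The main tool is a stability inequality for pinned states which remains valid when replica symmetry is broken.
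\end{abstract}

\maketitle

\section{Introduction}

The low-temperature behaviour of a glass is governed by its soft degrees of freedom. Long-range interactions deplete them, since too many soft spins would destabilize each other. This idea underlies the Coulomb gap \cite{ES} and the linear pseudogap in the field distribution of the Sherrington-Kirkpatrick (SK) model \cite{TAP,PaPo}; see \cite{MuWy} for a review.

In the present paper we ask whether there is a pseudogap when the couplings follow a Levy distribution of index $\al$. Such a system has both the many weak bonds of the SK model and the few strong bonds of a diluted one. We find that the answer changes at $\al=1$.

The model was introduced by Cizeau and Bouchaud \cite{CiBo}. Engel \cite{Engel} used replicas at imaginary temperature to derive the replica symmetric (RS) equation for the distribution of local fields and the freezing temperature. The RS theory was developed in \cite{JHE,NMB,JEM}. Janzen, Engel and M\'ezard \cite{JEM} found it to be unstable throughout the glass phase, with negative entropy at low temperature, and computed the one-step correction to the ground-state energy. Boettcher \cite{Boe} examined numerically, at $\al=3/2$, whether the density of ground-state fields at the origin survives the thermodynamic limit.

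On the rigorous side, the free energy exists for $1<\al<2$ \cite{JaLo}. Chen, Kim and Sen \cite{CKS} gave a variational formula for it, solved the high-temperature phase, and showed that the mean square overlap tends to one as $T\to0$. The M\'ezard-Parisi formula for diluted models was proved recently \cite{OAI,Pan}. To our knowledge, no bound on the pseudogap or on the low-temperature exponent of the entropy has been derived for the Levy model. Here we obtain such bounds directly from the Gibbs measure of the finite system.

\section{The model}

The $N$ spins $S_i=\pm1$ have the energy
\begin{equation}
 H=-N^{-1/\al}\sum_{i<j}J_{ij}S_iS_j\;,
\end{equation}
where the $J_{ij}=J_{ji}$ are independent with characteristic function $e^{-|k|^\al}$, $0<\al<2$. We write $\beta=1/T$ and $\langle\cdot\rangle$ for the Gibbs average. The symbols $\E$ and $\Pr$ refer to all sources of randomness. The averaged Gibbs entropy per spin is $s_N(T)$.

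There are two notions of local field. The \emph{instantaneous field} is $X_i=N^{-1/\al}\sum_{j\ne i}J_{ij}S_j$, and we put
\begin{equation}
 p_N(\ep)=\E\langle 1(|X_1|\le\ep)\rangle\;.
\end{equation}
The \emph{effective field}, which is the one appearing in \cite{Engel}, describes the magnetization within a state. We select a state by pinning. Fix an interval $I\subset[0,1]$ of length $|I|>0$ and draw $t$ uniformly from $I$. Declare each site pinned independently with probability $t$. Draw a configuration $\sigma$ from the Gibbs measure, and let $\nu$ be the Gibbs measure conditioned on $S_i=\sigma_i$ at the pinned sites. Define
\begin{equation}
 \nu(S_i)=\tanh\beta h_i\;,\qquad n_N(\ep)=\Pr(|h_1|\le\ep)\;,
\end{equation}
with $h_i=\pm\infty$ at pinned sites. The pins may be arbitrarily dilute. We define $q_{EA}$ as the limit $t\to0$ of $\liminf_N\E\,\nu(S_1)^2$ at fixed $t$.

Let $s,p,n$ denote the upper limits of $s_N,p_N,n_N$ as $N\to\infty$, and set
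\begin{equation}
 c_\al=\frac{\Gamma(1+\al)}{\pi}\sin\frac{\pi\al}{2}\;,\qquad
 \psi(\ep)=\begin{cases}\ep^\al,&1<\al<2,\\ \ep/\ln(2+1/\ep),&\al=1,\\ \ep,&0<\al<1.\end{cases}
\end{equation}
Throughout, $c$, $C$ and $T_0$ are positive constants depending only on $\al$. We prove the following statements.

\emph{(A) For every interval $I$ and all $\ep\ge T>0$,}
\begin{equation}\label{eq:A}
 n(\ep)\le\frac{4\al\,12^\al}{c_\al}\,\ep^\al\;.
\end{equation}
\emph{Moreover, $1-q_{EA}\le CT^\al$.}

\emph{(B) For $0<T\le\ep\le1$,}
\begin{equation}\label{eq:B}
 p(\ep)\le C\psi(\ep)\;,\qquad s(T)\le C\psi(T)\;.
\end{equation}

\emph{(C) For $\al<1$, $T\le T_0$ and $8T\le\ep\le1$,}
\begin{equation}\label{eq:C}
 \liminf_Np_N(\ep)\ge c\,\ep\;,\qquad\liminf_Ns_N(T)\ge c\,T\;.
\end{equation}

\emph{(D) In the exact ground state, $p(\ep)\le C\ep^\al$ for all $\ep>0$.}

In particular, the entropy is of order $T$ if and only if $\al<1$.

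\section{Bonds and pinned spins}

By the Levy-Khintchine formula, $N^{-1/\al}J_{ij}$ is distributed exactly as the symmetrically summed points of a Poisson process of intensity $\mu(dx)/N$, where
\begin{equation}
 \mu(dx)=c_\al|x|^{-1-\al}\,dx\;.
\end{equation}
We call these points \emph{bonds} $e=(i,j,x)$, and $|x|$ their strength. The set of all bonds is $G$. A bond is \emph{satisfied} if $x\sigma_i\sigma_j>0$.

Let $dm$ be the intensity of $G$ and $P_G$ the Gibbs distribution. Mecke's formula for Poisson processes \cite{LaPe} gives, for any $F\ge0$, which may also depend on the pins,
\begin{equation}\label{eq:mecke}
 \E\sum_{\substack{e_1,\dots,e_\ell\in G\\ \rm distinct}}F(G,\sigma,e_1,\dots,e_\ell)
 =\int\prod_k dm(e_k)\;\E\big[w\,F(G',\sigma,e_1,\dots,e_\ell)\big]\;.
\end{equation}
Here $G'=G+e_1+\dots+e_\ell$. If the change from $G$ to $G'$ adds $-\Delta(S)$ to the energy, then
\begin{equation}\label{eq:w}
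 w=\frac{P_{G'}(\sigma)}{P_G(\sigma)}=\frac{e^{\beta\Delta(\sigma)}}{\langle e^{\beta\Delta}\rangle_G}\;.
\end{equation}
The factor $w$ contains the reweighting of states. We need only two facts about it: $w\le\exp(2\beta\sum_k|x_k|)$, and \emph{$w\ge1$ whenever $\sigma$ maximizes $\Delta$}. The latter holds, for example, for a satisfied bond.

Pinning bounds the spin-glass susceptibility. The argument is that of the pinning lemma \cite{Mon,CKPZ}. Let $V(t)=\E\,\Var_\nu(S_i)$ at fixed $t$. Pinning a further site $j$ lowers the variance of $S_i$ on average by $\Cov_\nu(S_i,S_j)^2/\Var_\nu(S_j)\ge\Cov_\nu(S_i,S_j)^2$, and this covariance vanishes if $j$ is already pinned. Hence $-V'(t)\ge\sum_j\E\,\Cov_\nu(S_i,S_j)^2$. Since $0\le V\le1$, averaging over $t\in I$ gives
\begin{equation}\label{eq:sum}
 \E\sum_{i,j}\Cov_\nu(S_i,S_j)^2\le N/|I|\;.
\end{equation}

For any observable $|f|\le1$, the sum $\sum_i\Cov_\nu(S_i,f)^2$ is at most the largest eigenvalue of the covariance matrix, and hence at most its Frobenius norm. By (\ref{eq:sum}) the mean of this norm is $O(\sqrt N)$. Taking for $f$ a product of spins and using induction on the number of factors, we obtain the \emph{factorization property}: for any fixed number of uniformly chosen sites, the total variation distance of their joint law under $\nu$ from a product law tends to zero in probability.

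\section{Stability of pinned states}

Call a bond $(i,j,x)\in G$ \emph{$\ep$-locked} if $|x|\ge\ep$, $|h_i|\le\ep$, $|h_j|\le\ep$, and the squared correlation coefficient of $S_i$ and $S_j$ under $\nu$ is at least $2/3$. Let $L(\ep)$ be the number of such bonds. We claim that
\begin{equation}\label{eq:stab}
 \limsup_N\frac{\E L(\ep)}{N}\le2\,n(\ep)\;.
\end{equation}
This is a form of the de Almeida-Thouless condition \cite{AT}: if there were more locked bonds, correlations would spread along them and violate (\ref{eq:sum}).

It suffices to count bonds with $\ep\le|x|\le B$ and to let $B\to\infty$ at the end, because the mean number of stronger bonds is $O(NB^{-\al})$. Let $N_\ep$ be the number of sites with $|h_i|\le\ep$. From the graph of locked bonds, delete repeatedly any site of degree at most two. At least $L-2N_\ep$ bonds remain, and every remaining site has degree at least three. Thus there are at least
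\begin{equation}\label{eq:walks}
 2^\ell\,(L-2N_\ep)
\end{equation}
non-backtracking walks consisting of $\ell$ locked bonds.

Fix $\ell$. The bonds with $\ep\le|x|\le B$ form a Poisson random multigraph of bounded mean degree. It contains on average $O(1)$ connected subgraphs which have a cycle and at most $2\ell$ bonds. After discarding on average $O(1)$ walks, the rest are therefore self-avoiding, and no two have the same ordered pair of endpoints.

For a self-avoiding walk, consider the pinned measure of the system in which its $\ell$ bonds are removed. Apply (\ref{eq:mecke}) with $w\le e^{2\beta\ell B}$, together with the factorization property. For every $\eta>0$, the mean number of walks for which the $\ell+1$ spins are then further than $\eta$ from a product law is $o(N)$.

For any other walk, we restore the bonds. The law of its spins under $\nu$ is then within $O(\eta e^{2\beta\ell B})$ of that of an Ising chain in external fields. In such a chain, the correlation coefficient of the end spins is the product of those of neighbouring spins, because the conditional mean of a spin is an affine function of its predecessor. On a locked walk all variances are at least $\cosh^{-2}\beta\ep$, so these coefficients are uniformly continuous in the law. For $\eta$ small enough, the squared covariance of the end spins is hence at least $\frac12(2/3)^\ell\cosh^{-4}\beta\ep$.

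Combining this with (\ref{eq:sum}) and (\ref{eq:walks}) we find
\begin{equation}
 \frac1{|I|}\ge\frac{(4/3)^\ell}{2\cosh^4\beta\ep}\Big(\frac{\E L}{N}-2n_N(\ep)\Big)-o(1)\;.
\end{equation}
Letting first $N\to\infty$ and then $\ell\to\infty$ proves (\ref{eq:stab}).

\section{The pseudogap}\label{s:gap}

We now produce many locked bonds. Let $\ep\ge T$. Call an ordered pair $i\ne j$ \emph{soft} if the four probabilities $\nu(S_i=\pm1,S_j=\pm1)$ differ from each other by factors of at most $e^{5\beta\ep}$. For independent spins with $|h_i|,|h_j|\le\ep$ these factors are at most $e^{4\beta\ep}$. By factorization and Jensen's inequality,
\begin{equation}\label{eq:soft}
 \E\,\#\{\text{soft pairs}\}\ge\E N_\ep^2-o(N^2)\ge N^2n_N(\ep)^2-o(N^2)\;.
\end{equation}

Put $\tau_i=\sigma_iS_i$. Suppose that, for a soft pair, a change of the bonds multiplies the weights of the two states with $\tau_i=\tau_j$ by a common factor, and the weights of the two other states by at most $e^{-8\beta\ep}$ times this factor. Denote the new probabilities of $(\tau_i,\tau_j)$ by $\nu_{\pm\pm}$. Then $\nu_{+-},\nu_{-+}\le\kappa\min(\nu_{++},\nu_{--})$ with $\kappa=e^{-3}$. The correlation coefficient of $\tau_i$ and $\tau_j$ is
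\begin{equation}
 \frac{\nu_{++}\nu_{--}-\nu_{+-}\nu_{-+}}
 {\sqrt{(\nu_{++}+\nu_{+-})(\nu_{--}+\nu_{-+})(\nu_{++}+\nu_{-+})(\nu_{--}+\nu_{+-})}}
 \ge\frac{1-\kappa}{1+\kappa}>\sqrt{2/3}\;.
\end{equation}
The new fields satisfy $e^{2\beta|h|}\le(1+\kappa)e^{5\beta\ep}\le e^{6\beta\ep}$. A bond of strength at least $3\ep$ between $i$ and $j$ is therefore $3\ep$-locked after the change. We call this the \emph{locking criterion}.

Adding a satisfied bond of strength at least $4\ep$ to a soft pair meets this criterion and has $w\ge1$. Eqs.~(\ref{eq:mecke}), (\ref{eq:stab}) and (\ref{eq:soft}) thus give
\begin{equation}\label{eq:rec}
 \frac12\,n(\ep)^2\,\frac{c_\al}{\al(4\ep)^\al}\le\limsup_N\frac{\E L(3\ep)}{N}\le2\,n(3\ep)\;.
\end{equation}
The number $M=\sup_{\ep\ge T}n(\ep)/\ep^\al$ is finite, and (\ref{eq:rec}) implies $M^2\le4\al\,12^\al M/c_\al$. This proves (\ref{eq:A}). It follows that
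\begin{equation}\label{eq:exp}
 \limsup_N\E\,e^{-\beta|h_1|}\le\sum_{k\ge1}e^{1-k}\,n(kT)\le CT^\al\;.
\end{equation}
Since $V(t)$ is non-increasing, it is bounded by its average over $I=[0,t]$. Together with $\cosh^{-2}y\le4e^{-|y|}$ this gives $1-q_{EA}\le CT^\al$ and completes the proof of (A).

\emph{Entropy.} A single spin in a field $h$ has entropy $\ent(\beta h)$, where
\begin{equation}
 \ent(y)=\ln(2\cosh y)-y\tanh y\le2e^{-|y|}\;.
\end{equation}
Let $\theta(t)$ be the mean conditional entropy of $S_1$ given the other pinned spins. Revealing the spins in a random order and using the chain rule, we get $s_N=\int_0^1\theta(t)\,dt$. The function $\theta$ is non-increasing, and $\E_t\,\ent(\beta h_1)=(1-t)\theta(t)$, where $\E_t$ is the average at fixed $t$. Hence
\begin{equation}\label{eq:ent}
 s_N\le8\int_0^{1/2}dt\;\E_t\,e^{-\beta|h_1|}\;,
\end{equation}
and (\ref{eq:exp}) gives $s(T)\le CT^\al$.

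\emph{Instantaneous fields.} Given all other spins, each value of an unpinned spin with $|X_i|\le\ep$ has probability at least $\frac12e^{-2\beta\ep}$. The less likely value has total probability at most $e^{-2\beta|h_i|}$. Therefore
\begin{equation}\label{eq:flip}
 \nu(|X_i|\le\ep)\le\min\big(1,2e^{2\beta(\ep-|h_i|)}\big)\;.
\end{equation}
Take $I=[1/4,1/2]$. The pins are independent of $(G,\sigma)$, and a site is unpinned with probability at least $1/2$. Averaging (\ref{eq:flip}) we obtain, for $\ep\ge T$,
\begin{equation}\label{eq:pn}
 p(\ep)\le C\sum_{k\ge1}e^{-2k}\,n(k\ep)\;.
\end{equation}
With (\ref{eq:A}) this completes the proof of (B) for $\al>1$.

\emph{Ground states.} Let now $\sigma$ be a uniformly chosen ground state, and evaluate the $X_i$ in $\sigma$. Then $\sigma_iX_i\ge0$, and $w\ge1$ still holds for a satisfied bond. Call a satisfied bond $(i,j,x)$ \emph{marked} if $|x|\in[4\ep,5\ep]$ and both $\sigma_iX_i$ and $\sigma_jX_j$ lie in $[|x|,|x|+\ep]$. Adding a satisfied bond of this strength between two sites with $|X|\le\ep$ produces a marked bond. By (\ref{eq:mecke}) and Jensen's inequality, their mean number is at least $\frac N2p_N(\ep)^2\mu([4\ep,5\ep])-O(1)$.

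Suppose that $(i,j,x)$ and $(i,k,x')$ are marked, with $j\ne k$. Flipping the three spins changes the energy by at most
\begin{equation}
 2\big[2(|x|+\ep)+(|x'|+\ep)-2|x|-2|x'|+2R\big]\le2(2R-\ep)\;.
\end{equation}
Here $R$ is the sum of the moduli of the three couplings among $i,j,k$ after the two bonds are removed. So $R\ge\ep/2$. For given sites this has probability $O(1/N)$. Such pairs of bonds, as well as parallel pairs, thus have mean number $O(1)$.

Up to these exceptions, the marked bonds form a matching on the sites with $|X|\le6\ep$. Consequently $p(\ep)^2\mu([4\ep,5\ep])\le p(6\ep)$. The argument following (\ref{eq:rec}), with the supremum taken over $\ep\ge\ep'$ for an arbitrary $\ep'>0$, proves (D).

\section{Cauchy couplings}

For $\al=1$ we have $\mu(dx)=dx/\pi x^2$, and (\ref{eq:A}) gives only $n(\ep)\le C\ep$. We gain a logarithm by constructing locked bonds on many scales, with large fields at their two ends which cancel.

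Let $\ep\ge T$ be small and let $I=[t_0,2t_0]$ with $\ep^{1/2}\le t_0\le1/2$. Consider the scales $U=4\ep\,2^k\le\ep^{7/8}$, $k=0,1,\dots$. There are at least $c\ln(1/\ep)$ of them.

Start from a soft pair $(i,j)$ in $G$ and a bond $f=(i,a,u)$, with $a$ pinned and $|u|\in[U,2U]$. Construct $G'$ by replacing $f$ with $f'=(j,a,\sigma_i\sigma_ju)$ and adding a satisfied bond $e=(i,j,x)$ with $|x|\in[3U,4U]$. The energy changes by $-\Delta$, where
\begin{equation}\label{eq:transfer}
 \Delta(S)=|x|\,\tau_i\tau_j+u\,\sigma_iS_a(\tau_j-\tau_i)\;.
\end{equation}
This equals $|x|$ if $\tau_i=\tau_j$, and otherwise it is at most $|x|-2U\le|x|-8\ep$. Hence $P_{G'}(\sigma)\ge P_G(\sigma)$ by (\ref{eq:w}), and $e$ is $3\ep$-locked in $G'$ by the locking criterion.

Let $Q$ be the mean number of tuples $(i,j,e,f')$ in a sample $(G',\sigma)$ that arise in this way. We bound $Q$ from both sides.

For the lower bound, apply Mecke's formula to $e$ and $f'$. Change the coupling of $f'$ to $u$ by the symmetry of $\mu$, use $P_{G'}(\sigma)\ge P_G(\sigma)$, and apply Mecke's formula backwards to $f$. This gives
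\begin{equation}
 Q\ge\frac{\mu([3U,4U])}{N}\;\E\sum_{(i,j)\ \rm soft}D_i\;,
\end{equation}
where $D_i$ counts the bonds from $i$ to pinned sites with strength in $[U,2U]$. Given the pins, $D_i$ is Poisson, with mean tending to $t/\pi U\ge\ep^{-3/8}/\pi$. So $D_i\ge t_0/2\pi U$ except with probability $e^{-c\ep^{-3/8}}+o(1)$. From (\ref{eq:soft}) we get
\begin{equation}\label{eq:Qlow}
 \frac QN\ge\frac{t_0}{24\pi^2U^2}\big(n_N(\ep)^2-e^{-c\ep^{-3/8}}\big)-o(1)\;.
\end{equation}

For the upper bound, fix $G'$, $\sigma$, the pins, $i$, $j$ and $e$. We ask which bonds can serve as $f'$. Under $\nu$ we have $S_a=\sigma_a$. By (\ref{eq:transfer}), moving $f'$ back to $i$ multiplies $\nu_{+-}/\nu_{-+}$ by $e^{4\beta z}$, where $z=u\sigma_i\sigma_a$. The pair has to be soft in $G$, which confines $z$ to a fixed interval of length $5\ep/2$.

The number of choices is therefore at most $K_j$, defined as the largest number of bonds from $j$ to pinned sites whose strengths lie in $[U,2U]$ and in a common interval of length $3\ep$. Cover $[U,2U]$ by at most $U/\ep$ intervals of this length. Given the pins, each contains a Poisson number of these bonds. For large $N$ its mean is below $4t_0\ep/U^2$, with probability tending to one. Note that $t_0\ep/U^2\ge\ep^{-1/4}$, and that $K_j$ is at most twice the largest of these numbers. With $K_*=16t_0\ep/U^2$, Chernoff's bound gives
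\begin{equation}
 \E[K_j1(K_j>K_*)]\le e^{-c\ep^{-1/4}}+o(1)\;.
\end{equation}
The bonds of strength at least $3U$ are independent of $K_j$, and there are on average at most $1/U$ of them at $j$. If $L_U$ is the number of $3\ep$-locked bonds with strength in $[3U,4U]$, then
\begin{equation}\label{eq:Qup}
 \frac QN\le2K_*\frac{\E L_U}{N}+\frac1U\,e^{-c\ep^{-1/4}}+o(1)\;.
\end{equation}

For small $\ep$, Eqs.~(\ref{eq:Qlow}) and (\ref{eq:Qup}) give $\E L_U/N\ge c\,(n_N(\ep)^2-\ep^3)/\ep-o(1)$, uniformly in $U$ and $t_0$. The intervals $[3U,4U]$ are disjoint. Summing over $U$ and using (\ref{eq:stab}) we arrive at
\begin{equation}\label{eq:rec1}
 \frac{\ln(1/\ep)}{\ep}\big(n(\ep)^2-\ep^3\big)\le C\,n(3\ep)\;.
\end{equation}

Put $m(\ep)=\max\{1,n(\ep)\ln(1/\ep)/\ep\}$. Then (\ref{eq:rec1}) implies $m(\ep)^2\le C\,m(3\ep)$, while (\ref{eq:A}) gives $m(\ep)\le C\ln(1/\ep)$. If $t_0\ge\ep^{1/4}$, we may iterate the former inequality $k$ times, with $k$ the largest integer such that $3^k\ep\le\ep^{1/2}$. The result is $m(\ep)\le C[C\ln(1/\ep)]^{2^{-k}}$, which is bounded. Thus
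\begin{equation}\label{eq:n1}
 n(\ep)\le C\psi(\ep)\qquad\text{for }\ep\ge T\;,\quad t_0\ge\ep^{1/4}\;.
\end{equation}

For $t_0=1/4$ this bound holds for all $\ep\ge T$, since it is trivial when $\ep$ is not small. As $\psi(k\ep)\le k^2\psi(\ep)$, Eq.~(\ref{eq:pn}) yields $p(\ep)\le C\psi(\ep)$.

In (\ref{eq:ent}), split the range of $t$ into dyadic intervals with $t_0\ge T^{1/8}$ and an initial interval of length at most $2T^{1/8}$. By (\ref{eq:exp}) the initial interval contributes $O(T^{9/8})$. On the others, (\ref{eq:n1}) applies to the terms $k\le T^{-1/2}$ of the sum in (\ref{eq:exp}), and the remaining terms add up to $O(e^{-1/\sqrt T})$. Hence $s(T)\le C\psi(T)$, which proves (B) for $\al=1$.

\section{Linear entropy for $\al<1$}

In this section no spins are pinned. Define the effective coupling of a pair by $\langle S_iS_j\rangle=\tanh\beta g_{ij}$, and write $g_e=g_{ij}$ for a bond $e$ between $i$ and $j$. Adding a bond $x$ to the pair shifts $g_{ij}$ by $x$. We average over this shift, as in Wegner's estimate \cite{Weg}. Let $M_e>0$ be a threshold determined by the pair and by $G-e$, covariantly under permutations of the sites, and let $M$ be its value for a fixed pair in $G$. Mecke's formula gives, for any $f\ge0$,
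\begin{equation}\label{eq:wegner}
 \E\sum_{e:\,|x_e|\ge M_e}f(g_e)\le\frac{Nc_\al}{2}\;\E M^{-1-\al}\int f(g)\,dg\;.
\end{equation}

\emph{Upper bounds.} Consider the spanning tree of maximal total strength. Each of its bonds satisfies $|x_e|\ge M_e$, where $M_e$ is the largest $y$ such that its ends are connected in $G-e$ by bonds of strength at least $y$.

Put $d=\mu(|x|\ge y)$. If two given sites are not connected at level $y$, one of them lies in a component of size $k\le N/2$. Counting the spanning trees of this component we find, for large $d$,
\begin{equation}
 \Pr(M<y)\le2\sum_{k\le N/2}\binom{N-1}{k-1}k^{k-2}\Big(\frac dN\Big)^{k-1}e^{-dk/2}\le Ce^{-d/4}\;.
\end{equation}
Hence $\E M^{-1-\al}\le C$, and the mean of $\sum f(g_e)$ over the tree is at most $CN\int f$.

A configuration is determined by $S_1$ and the products $S_iS_j$ on the tree. Subadditivity of the entropy, with $f(g)=\ent(\beta g)$, gives $Ns_N\le\ln2+CNT$.

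The strongest bond $e$ at a site $i$ belongs to the tree. The argument for (\ref{eq:flip}), applied to the product of the two spins of $e$, gives $\langle1(|X_i|\le\ep)\rangle\le\min(1,2e^{2\beta(\ep-|g_e|)})$. The integral of this function of $g_e$ is $O(\ep)$ for $\ep\ge T$, and each bond serves at most two sites. So $p_N(\ep)\le C\ep$, which completes the proof of (B).

\emph{Rigidity of typical pairs.} For the lower bounds we need, for $T\le\ep\le1/4$,
\begin{equation}\label{eq:pair}
 \Pr(|g_{12}|\le\ep)\le C\ep\,\ln^{1/\al}(e/\ep)+o(1)\;.
\end{equation}
Draw $r=\lceil e^{2\beta\ep}\rceil$ independent pairs $(S,S')$ of Gibbs configurations. Put $i$ and $j$ in the same class if $S_iS_i'=S_jS_j'$ for all $r$ pairs. Two sites are separated with probability $f(g_{ij})$, where
\begin{equation}
 f(g)=1-\Big(1-\frac1{2\cosh^2\beta g}\Big)^r\;.
\end{equation}
We have $f(g)\ge1-e^{-1/2}$ for $|g|\le\ep$, and $\int f\le C\ep$.

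Choose $y$ such that $d=\mu(|x|\ge y)=32\ln(e/\ep)$, and call a bond strong if its strength is at least $y$. The number of strong bonds leaving a given set of $k\le N/2$ sites is Poisson with mean at least $dk/2$. It falls below $dk/4$ with probability at most $e^{-dk/16}=(e/\ep)^{-2k}$. For $k\ge\ep N$ there are at most $(e/\ep)^k$ such sets. With probability $1-o(1)$, every set with $\ep N\le k\le N/2$ is therefore left by at least $dk/4$ strong bonds.

Let the largest class have $(1-v)N$ sites. Then some union of classes has between $vN/3$ and $N/2$ sites. On the above event this implies $v\le3\ep+12Y/dN$, where $Y$ counts the strong bonds between different classes. By (\ref{eq:wegner}) with $M_e=y$ we have $\E Y\le CdN\ep/y$. The fraction of separated pairs is at most $2v$, and (\ref{eq:pair}) follows.

The term $o(1)$ does not depend on $T$. Hence (\ref{eq:pair}) also holds after one spin is removed, which only rescales the couplings by a factor tending to one. Fix $\gamma=(1+\al)/2$ and put $\hat g=\min\{1,\max(|g|,T)\}$. Summing (\ref{eq:pair}) over dyadic scales gives, for $T\le1$ and large $N$,
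\begin{equation}\label{eq:mom}
 \E\,\hat g_{ij}^{-\gamma}\le C\;.
\end{equation}

\emph{Lower bounds.} Remove spin $1$, and let $\langle\cdot\rangle'$ and $g$ refer to the remaining system. Since $\cosh\beta X_1\ge1$,
\begin{equation}\label{eq:cav}
 \langle1(|X_1|>\ep)\rangle=\frac{\langle1(|X_1|>\ep)\cosh\beta X_1\rangle'}{\langle\cosh\beta X_1\rangle'}
 \le2e^{-\beta\ep}\langle\cosh2\beta X_1\rangle'\;.
\end{equation}
Denote the bonds of spin $1$ by $(1,a,x_0)$ and $(1,j_k,x_k)$, $k\ge1$. Let $g_k=g_{aj_k}$, with $g_{aa}=+\infty$, and let $\xi_k=\pm1$ be its sign. Put $b=\sum_{k\ge1}x_k\xi_k$ and $\chi_k=1(S_aS_{j_k}\ne\xi_k)$. Then $\langle\chi_k\rangle'\le e^{-2\beta|g_k|}$ and
\begin{equation}
 |X_1|\le|x_0+b|+\sum_{k\ge1}\omega_k\,\hat g_k\chi_k\;,\qquad\omega_k=2|x_k|/\hat g_k\;.
\end{equation}
Suppose that
\begin{equation}\label{eq:event}
 \sum_{k\ge1}\omega_k\le1\;,\qquad|x_0+b|\le\ep/4\;.
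\end{equation}
By convexity of the exponential and $\hat g_k\le|g_k|+T$,
\begin{equation}
 \langle\cosh2\beta X_1\rangle'\le e^{\beta\ep/2}\Big(1+\sum_k\omega_k\,e^{2\beta\hat g_k}\langle\chi_k\rangle'\Big)\le(1+e^2)\,e^{\beta\ep/2}\;.
\end{equation}
For $\ep\ge8T$ the right-hand side of (\ref{eq:cav}) is then below $1/2$. It remains to show that (\ref{eq:event}) has probability at least $c\ep$.

By (\ref{eq:mom}) we can fix $\eta\le1/16$ such that $\hat g\ge16\eta$ for a random pair with probability at least $3/4$. For a cutoff $y$, let $W$ be the sum of $|x_k|/\hat g_k$ over the bonds of spin $1$ with $|x_k|\le y$, where $a$ is a uniform site. Since $\al<\gamma<1$,
\begin{equation}
 \E W^\gamma\le C\int_{|x|\le y}|x|^\gamma\mu(dx)\le Cy^{\gamma-\al}\;.
\end{equation}
Fix $y<\eta$ such that $W\le\eta$ with probability at least $3/4$.

With probability at least $c$, exactly two bonds of spin $1$ are stronger than $y$. Take them, in random order, as $x_0$ and $x_1$. Their couplings and uniform endpoints are independent of each other, of the weaker bonds, and of the remaining system. With conditional probability at least $c$ we have $W\le\eta$, $\hat g_1\ge16\eta$ and $x_1\in[3\eta,4\eta]$. In that case $\sum_k\omega_k\le2\eta+1/2\le1$. Since $\hat g_k\le1$, also $2\eta\le|b|\le5\eta$.

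The density of $x_0$ is bounded below for $\eta\le|x_0|\le6\eta$. For $\ep\le4\eta$, the second condition in (\ref{eq:event}) thus has conditional probability at least $c\ep$. This proves $p_N(\ep)\ge c\ep$ for $8T\le\ep\le4\eta$ and large $N$. With $T_0=\eta/2$, the bound extends to $\ep\le1$ by monotonicity.

Finally, the entropy is at least the sum of the conditional entropies of each spin given all the others. Hence $s_N\ge\E\langle\ent(\beta X_1)\rangle\ge\ent(8)\,p_N(8T)$, and (C) is proved.

\section{Discussion}

The RS equation of \cite{Engel} can be written in the form \cite{JEM}
\begin{equation}
 \tilde P(k)=\exp\Big(-\int dh\,P(h)\int\mu(dx)\,\big[1-\cos k\,u(x,h)\big]\Big)\;,\qquad
 u=T\tanh^{-1}(\tanh\beta x\,\tanh\beta h)\;,
\end{equation}
where $\tilde P$ is the characteristic function of the field distribution $P$. Since $|u|\le|x|$, every solution obeys $\tilde P(k)\ge e^{-C|k|^\al}$. For $\ep\le1$ and at every temperature it follows that
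\begin{equation}
 \int_{-\ep}^{\ep}P(h)\,dh\ge\frac{\ep}{2\pi}\int dk\,\tilde P(k)\Big(\frac{\sin(k\ep/2)}{k\ep/2}\Big)^2\ge c\,\ep\;.
\end{equation}
Compare this with (\ref{eq:A}). For $\al>1$ the RS theory overestimates the fraction of thermally active spins by a factor of at least $cT^{1-\al}$. The corrections to the RS ground-state energy found in \cite{JEM} are small, but those to the field distribution are not. For the case $\al=3/2$ simulated in \cite{Boe}, statement (D) shows that the fraction of ground-state fields below $\ep$ is $O(\ep^{3/2})$ in the thermodynamic limit, so that their density at the origin vanishes.

The exponent has a simple origin. A spin has of order $\ep^{-\al}$ bonds stronger than $\ep$, and stability allows only a bounded mean number of them to join a soft spin to other soft spins. This is the reasoning of Efros and Shklovskii \cite{ES} and of Palmer and Pond \cite{PaPo}. What makes it a proof here is that satisfied bonds can be inserted with $w\ge1$, however the states are reweighted. The logarithm at $\al=1$ is reminiscent of the gap for dipolar excitations \cite{BSE}. As $\al\to2$ the exponents approach the linear pseudogap and the $T^2$ entropy predicted for the SK model \cite{TAP}, although our constants diverge in this limit.

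For $\al<1$ the bounds on $p$ and $s$ are sharp up to constants. For $\al\ge1$ we have proved upper bounds only. Marginal stability \cite{MuWy} suggests that they too give the true order, but a matching lower bound remains open.

\end{document}
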